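\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\IP}{\mathbb P}
\newcommand{\IM}{\mathbb M}
\newcommand{\IF}{\mathbb F}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Menger spaces and forcing without dominating reals]{Menger spaces, Mathias forcing, and extensions without dominating reals}
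\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chodounsk\'y, Repov\v{s}, and Zdomskyy proved that the Mathias forcing of a filter adds no dominating reals exactly when the filter is Menger. We extend this from filters to topological spaces and from one step to iterations: a space is Menger in all finite powers if and only if it is a $\gamma$-space in a c.c.c.\ extension without dominating reals. We also show that their question on Scheepers spaces is independent of ZFC. Finally, we prove that no covering property characterizes the ultrafilters which can be diagonalized by \emph{some} poset adding no dominating reals, because this is not absolute between models with the same reals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a filter on $\w$; all such filters are assumed to be proper and to contain the cofinite sets. The \emph{Mathias forcing} $\IM_\F$ is the set of all $\la s,F\ra\in[\w]^{<\w}\times\F$ with $\max s<\min F$, where $\la s',F'\ra\le\la s,F\ra$ if $s'$ end-extends $s$, $s'\setminus s\subset F$, and $F'\subset F$. It \emph{diagonalizes} $\F$, that is, it adds an infinite set almost contained in every element of $\F$.

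A space $X$ is \emph{Menger} if for any open covers $\OO_m$ of $X$, $m\in\w$, there are finite $\V_m\subset\OO_m$ such that each point lies in $\bigcup\V_m$ for some (equivalently, for infinitely many) $m$. It is \emph{Hurewicz} if each point can be required to lie in almost all of the sets $\bigcup\V_m$, and \emph{Scheepers} if each finite subset of $X$ can be required to lie in one of them.

The problem of when $\IM_\F$ adds a dominating real goes back to Canjar \cite{Can}. Combinatorial solutions were found by Hru\v{s}\'ak and Minami \cite{HM} and, for ultrafilters, by Blass, Hru\v{s}\'ak, and Verner \cite{BHV}. Our starting point is the following topological one.

\begin{theorem}[Chodounsk\'y, Repov\v{s}, Zdomskyy {\cite[Theorem 1.1]{CRZ}}]\label{crz}
A filter $\F$ is a Menger subspace of $\mathcal P(\w)$ if and only if $\IM_\F$ adds no dominating reals.
\end{theorem}

They also showed that $\F$ is Hurewicz if and only if $\IM_\F$ is \emph{almost $\w^\w$-bounding}, which means that all unbounded subsets of $\w^\w$ from the ground model stay unbounded \cite[Lemma 1.3 and Theorem 1.4]{CRZ}. In this paper we remove two restrictions from these results: that the space be a filter, and that the poset be $\IM_\F$.

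A sequence $u=\la U_n\colon n\in\w\ra$ of open subsets of $X$ will be called an \emph{$\w$-sequence} if every finite subset of $X$ is contained in infinitely many of its terms. In this case the sets $\{n\colon x\in U_n\}$, $x\in X$, together with the cofinite sets, generate a filter $\F(u)$. An \emph{$X$-iteration} is a finite support iteration $\la\IP_\alpha,\dot{\mathbb Q}_\alpha\colon\alpha<\lambda\ra$, of any length, in which $\dot{\mathbb Q}_\alpha=\IM_{\F(\dot u_\alpha)}$ for a $\IP_\alpha$-name $\dot u_\alpha$ for an $\w$-sequence on $X$. Here and below, in a forcing extension $X$ keeps its underlying set and has the old topology as a base.

Recall from \cite{GN} that $X$ is a \emph{$\gamma$-space} if, whenever $\OO$ is a family of open sets and every finite subset of $X$ lies in a member of $\OO$, there is a sequence in $\OO$ such that every point belongs to almost all of its terms. Finite powers of $\gamma$-spaces are $\gamma$-spaces, and $\gamma$-spaces are Hurewicz.

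\begin{theorem}\label{main}
For a space $X$ whose finite powers are Lindel\"of, the following are equivalent:
\begin{enumerate}
\item all finite powers of $X$ are Menger;
\item no $X$-iteration adds a dominating real;
\item some c.c.c.\ poset adds no dominating reals and makes $X$ a $\gamma$-space;
\item some poset adds no dominating reals and makes all finite powers of $X$ Hurewicz.
\end{enumerate}
The same holds if ``Menger'' is replaced with ``Hurewicz'' in $(1)$ and the absence of dominating reals is replaced with being almost $\w^\w$-bounding in $(2)$--$(4)$. If $X$ is separable and metrizable, the poset in $(3)$ can be taken $\sigma$-centered.
\end{theorem}

Each of (1) and (3) implies that the finite powers of $X$ are Lindel\"of, so these two are equivalent for all spaces.

All finite powers of a Menger filter $\F$ are Menger \cite[Claim 5.5]{CRZ}, and $\IM_\F$ is the $\F$-iteration of length one given by $U_n=\{F\in\F\colon n\in F\}$. The closest earlier results are \cite[Corollary 5.4 and Theorem 5.2]{CRZ}. They concern products of Mathias posets for ground model filters, and show that the filter \emph{generated} by a Menger filter can be made Hurewicz without adding dominating reals. In Theorem~\ref{main} the filters may depend on earlier generic reals, and the ground model space itself becomes a $\gamma$-space. For the effect of Cohen reals on covering properties of ground model spaces see \cite{ST}.

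Consistently, no fixed number of powers suffices in Theorem~\ref{main}, even for a much weaker conclusion. We identify infinite subsets of $\w$ with their increasing enumerations, and say that a poset \emph{bounds} $X\subset[\w]^\w$ if it forces $X$ to be $\le^*$-bounded.

\begin{theorem}\label{sharp}
Assume $\mathfrak d=\w_1$. For every $k\ge1$ there is $X\subset[\w]^\w$ such that $X^k$ is Scheepers and every poset which bounds $X$ adds a dominating real.
\end{theorem}

Together these theorems settle \cite[Question 5.1]{CRZ}.

\begin{corollary}\label{indep}
It is independent of ZFC whether every Scheepers subspace of $\w^\w$ can be made Hurewicz by a poset adding no dominating reals. This is so whether or not the poset is required to be c.c.c.
\end{corollary}

The strongest extension of Theorem~\ref{crz} one could hope for would describe the filters which can be diagonalized, or the sets which can be bounded, by \emph{some} poset adding no dominating reals. The second problem is discussed in \cite[Section 5]{CRZ}. In Section~\ref{hered} we extend Theorem~\ref{crz} to a wider class of $\sigma$-centered posets. We use it to show that Mathias forcing is not always the best choice, even for ultrafilters.

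\begin{theorem}\label{notuniv}
Assume CH. There is an ultrafilter $\U$ which is diagonalized by a $\sigma$-centered poset adding no dominating reals, while every poset of the form $\IM_\F$ which bounds $\U$ adds a dominating real. In particular, neither $\U$ nor any of its finite-to-one images is Menger.
\end{theorem}

Such a $\U$ is a $P$-point with no rapid Rudin--Keisler predecessors, so this strengthens the counterexample to Canjar's conjecture given in \cite{BHV}. There is no such ultrafilter in the Miller model; see Remark~\ref{miller} for both facts. Our last result shows that the Menger property cannot be replaced by any other covering property either.

\begin{theorem}\label{notabs}
It is consistent with CH that there is an ultrafilter $\U$ such that:
\begin{enumerate}
\item every proper poset which bounds $\U$ adds a dominating real;
\item in some forcing extension with the same reals, $\U$ is diagonalized by a $\sigma$-centered poset adding no dominating reals;
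\item in another forcing extension with the same reals, every poset which bounds $\U$ adds a dominating real.
\end{enumerate}
\end{theorem}

A statement about $\U$ whose quantifiers range over reals has the same truth value in the models from (2) and (3). This applies, for instance, to all selection principles for countable open or Borel covers of $\U$, of its powers, or of its continuous images. Hence no such statement provably characterizes the ultrafilters which can be diagonalized, or bounded, without adding dominating reals.

All spaces are Tychonoff, and ``increasing'' means strictly increasing. A \emph{scale} is a $\le^*$-increasing dominating sequence of increasing functions $f$ with $f(n)>n$. The Menger property passes to closed subspaces, continuous images, countable unions, and products with compact spaces. We shall also use the following fact: $X\subset[\w]^\w$ is bounded if and only if there is an increasing $b\in\w^\w$ such that every $x\in X$ meets $[n,b(n)]$ for almost all $n$. Indeed, any increasing bound for $X$ is such a $b$. Conversely, if $n_0=0$ and $n_{i+1}=b(n_i)+1$, then $i\mapsto n_{2i+1}$ bounds $X$. In particular, diagonalizing a filter bounds it.

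\section{Proof of Theorem~\ref{main}}

Fix an $X$-iteration $\IP$ of length $\lambda$ and write $\dot u_\alpha=\la\dot U^\alpha_n\colon n\in\w\ra$. The idea is to parametrize a dense subset of $\IP$ by finite powers of $X$ in the ground model. The Menger property then plays the role which compactness has in Miller's treatment of eventually different forcing \cite{Mil}, as it does for products in \cite[Lemma 5.3]{CRZ}.

A \emph{simple condition} is a function $p$ defined on a finite subset of $\lambda$ with values $p(\alpha)=\la s^p_\alpha,l^p_\alpha,F^p_\alpha\ra$, where $s^p_\alpha\subset l^p_\alpha\in\w$ and $F^p_\alpha\in[X]^{<\w}$. We view $p$ as an element of $\IP$ by identifying $p(\alpha)$ with a name for
\[ \big\la s^p_\alpha,\ \{n\ge l^p_\alpha\colon F^p_\alpha\subset\dot U^\alpha_n\}\big\ra. \]
Simple conditions are dense, by induction on the length. At a successor step one strengthens $q\uhr\alpha$ to a simple condition which decides the stem of $q(\alpha)$ and the parameters $l,F$ of a basic set included in its second coordinate. Note that enlarging $l^p_\alpha$ or $F^p_\alpha$ always gives a stronger condition.

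\begin{claim}\label{open}
Let $p$ be simple and $q\le p$. There are a simple $r\le q$ with $\dom(r)\supset\dom(p)$ and open sets $W_\alpha\supset F^p_\alpha$, $\alpha\in\dom(p)$, with the following property. If $p'$ is simple, $\dom(p')\cap\dom(r)=\dom(p)$, and
\[ s^{p'}_\alpha=s^p_\alpha,\qquad l^{p'}_\alpha=l^p_\alpha,\qquad F^{p'}_\alpha\subset W_\alpha\qquad\text{for all }\alpha\in\dom(p), \]
then $p'$ is compatible with $r$.
\end{claim}

\begin{proof}
Start with any simple $r\le q$ whose domain includes $\dom(p)$, and go through the ordinals $\alpha\in\dom(p)$ in decreasing order. At $\alpha$, first arrange that $l^r_\alpha\ge l^p_\alpha$. Since $r\le p$, we have $s^r_\alpha\cap l^p_\alpha=s^p_\alpha$, and $r\uhr\alpha$ forces $F^p_\alpha\subset\dot U^\alpha_n$ for all $n\in s^r_\alpha\setminus s^p_\alpha$. The ground model topology is a base in the extension. Thus we can strengthen $r\uhr\alpha$, keeping it simple, and find a ground model open set $W_\alpha\supset F^p_\alpha$ such that
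\[ r\uhr\alpha\Vdash W_\alpha\subset\dot U^\alpha_n\quad\text{for all }n\in s^r_\alpha\setminus s^p_\alpha. \]
Later steps do not change $r(\alpha)$, so this remains true at the end.

Given $p'$, define $r'(\alpha)=\la s^r_\alpha,l^r_\alpha,F^r_\alpha\cup F^{p'}_\alpha\ra$ for $\alpha\in\dom(p)$, and let $r'$ agree with $r$ and with $p'$ on the rest of their domains. Then $r'\le r$, and the displayed formula shows that $r'\le p'$.
\end{proof}

\begin{lemma}\label{select}
Suppose that all finite powers of $X$ are Menger (Hurewicz), and let $Y=X^j$. For $m\in\w$ let $D_m$ be a set of pairs $\la q,O\ra$, with $q\in\IP$ and $O\subset Y$ open, such that for all $p\in\IP$ and $y\in Y$ some $\la q,O\ra\in D_m$ satisfies $q\le p$ and $y\in O$.

Then there are finite $D'_m\subset D_m$ such that, for all $p\in\IP$ and $y\in Y$, for infinitely many (almost all) $m$ there is $\la q,O\ra\in D'_m$ with $q$ compatible with $p$ and $y\in O$.
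\end{lemma}

\begin{proof}
A \emph{frame} is a sequence $\sigma=\la\la s_\alpha,l_\alpha,n_\alpha\ra\colon\alpha\in a\ra$, where $a\in[\lambda]^{<\w}$, $s_\alpha\subset l_\alpha\in\w$, and $n_\alpha\in\w$. Put $Z_\sigma=\prod_{\alpha\in a}X^{n_\alpha}$. For $z\in Z_\sigma$ let $p(\sigma,z)$ be the simple condition with values $\la s_\alpha,l_\alpha,\mathrm{ran}(z_\alpha)\ra$, $\alpha\in a$.

Fix $\sigma$ and $m$. For $\la z,y\ra\in Z_\sigma\times Y$ choose $\la q,O\ra\in D_m$ with $q\le p(\sigma,z)$ and $y\in O$. Apply Claim~\ref{open} to $p(\sigma,z)$ and $q$ to get $r$ and $\la W_\alpha\colon\alpha\in a\ra$. The box $\prod_{\alpha\in a}W_\alpha^{n_\alpha}\times O$ is a neighborhood of $\la z,y\ra$, so for each $m$ these boxes cover $Z_\sigma\times Y$. This space is a finite power of $X$. Hence we can select finitely many boxes for each $m$ so that every point is in a selected box for infinitely many (almost all) $m$. Let $D_{\sigma,m}$ be the finite set of pairs $\la q,O\ra$ which gave rise to the selected boxes, and let $N_{\sigma,m}$ be the union of the domains of the corresponding conditions $r$.

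There is a countable $N\subset\lambda$ such that $N_{\sigma,m}\subset N$ whenever $\dom(\sigma)\subset N$. List the frames with domain in $N$ as $\{\sigma_i\colon i\in\w\}$ and set $D'_m=\bigcup_{i\le m}D_{\sigma_i,m}$.

It is enough to check the conclusion for a simple condition $p'$ and $y\in Y$. Write $p'\uhr N=p(\sigma_i,z')$. For infinitely many (almost all) $m\ge i$ the point $\la z',y\ra$ lies in a box selected for $\sigma_i$ and $m$. If this box comes from $\la q,O\ra$ and $r$, then $\dom(\sigma_i)\subset\dom(r)\subset N$, and therefore $\dom(p')\cap\dom(r)=\dom(\sigma_i)$. By Claim~\ref{open}, $p'$ is compatible with $r$, and hence with $q$.
\end{proof}

We now prove both versions of Theorem~\ref{main} together.

\smallskip
$(1)\Rightarrow(2)$. Let $\dot g$ be a $\IP$-name for an element of $\w^\w$. Apply Lemma~\ref{select} to $Y=X$ and $D_m=\{\la q,X\ra\colon q\text{ decides }\dot g(m)\}$. Let $h(m)$ bound the values decided by the conditions occurring in $D'_m$. For every $p$ and infinitely many (almost all) $m$, some extension of $p$ forces $\dot g(m)\le h(m)$. In the Menger case it follows that no condition forces $h+1\le^*\dot g$. In the Hurewicz case it follows that no condition forces $f\le^*\dot g$ for a ground model $f\not\le^*h$, and every unbounded family contains such an $f$.

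\smallskip
$(1)\Rightarrow(3)$. Let $\tau$ be a base of $X$ closed under finite unions and let $\lambda=(|X|+|\tau|+2)^\w$. By the usual bookkeeping there is an $X$-iteration $\IP$ of length $\lambda$ such that every $\w$-sequence of elements of $\tau$ in the final model is used at some stage. If $X$ is separable and metrizable, we may take $\lambda=\mathfrak c$, and then $\IP$ is $\sigma$-centered. In view of (2), it remains to show that $X$ is a $\gamma$-space in $V[G]$, where $G$ is $\IP$-generic.

First, $X^j$ is Lindel\"of in $V[G]$. Given a name $\dot\OO$ for an open cover of $X^j$, let every $D_m$ consist of the pairs $\la q,O\ra$ such that $q$ forces $O$ to be included in a member of $\dot\OO$. By Lemma~\ref{select} and genericity, $X^j$ is covered by the countably many sets $O$ such that $\la q,O\ra\in\bigcup_mD'_m$ for some $q\in G$.

Now let $\OO\in V[G]$ be a family of open sets such that each finite subset of $X$ lies in one of them. Let $\tau'$ consist of the elements of $\tau$ included in a member of $\OO$. For each $j$ the cover $\{U^j\colon U\in\tau'\}$ of $X^j$ has a countable subcover. Thus there is an $\w$-sequence $u=\la U_n\colon n\in\w\ra$ in $\tau'$. By construction $\F(u)$ has a pseudointersection $A$. Choose $O_n\in\OO$ including $U_n$. Then every point lies in $O_n$ for almost all $n\in A$.

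\smallskip
$(3)\Rightarrow(4)$ follows from the facts about $\gamma$-spaces recalled in the introduction.

\smallskip
$(4)\Rightarrow(1)$ and $(2)\Rightarrow(1)$. Let $\OO_m=\{O_{m,k}\colon k\in\w\}$, $m\in\w$, be open covers of $X^j$. For $y\in X^j$ put $\phi_y(m)=\min\{k\colon y\in O_{m,k}\}$, and let $B=\{\phi_y\colon y\in X^j\}$. It suffices to bound $B$ by a poset which adds no dominating reals (is almost $\w^\w$-bounding). Indeed, there is then a ground model $h$ such that each $y$ satisfies $\phi_y(m)\le h(m)$ for infinitely many (almost all) $m$, and the families $\{O_{m,k}\colon k\le h(m)\}$ are as required.

The poset from (4) bounds $B$ because it makes $X^j$ Hurewicz. Assume (2) instead. For each $m$, every finite subset of $X$ has an open neighborhood $W$ such that $W^j$ is covered by finitely many members of $\OO_m$. Since the finite powers of $X$ are Lindel\"of, there is an $\w$-sequence $\la W_{m,i}\colon i\in\w\ra$ of such sets. Identify $\w$ with $\w\times\w$ and let $u=\la W_{m,i}\colon m,i\in\w\ra$. By genericity, the set added by $\IM_{\F(u)}$ contains a point $\la m,i(m)\ra$ for every $m$. Each $y\in X^j$ belongs to $W^j_{m,i(m)}$ for almost all $m$. Thus the $X$-iteration $\IM_{\F(u)}$ bounds $B$. \hfill$\Box$

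\section{Scheepers spaces which cannot be made Hurewicz}

In this section we prove Theorem~\ref{sharp} and Corollary~\ref{indep}. As in the constructions of \cite{TZ}, the space will consist of a countable set and a transfinite sequence of points accumulating to it.

Fix $k\ge1$ and a scale $\la f_\alpha\colon\alpha<\w_1\ra$. The \emph{$\alpha$-cells} are the intervals $[a_i,a_{i+1})$, where $a_0=0$ and $a_{i+1}=f_\alpha(a_i)$. Divide $\w$ into consecutive intervals $I^\alpha_m$, $m\in\w$, such that $I^\alpha_m$ consists of $m+1$ many $\alpha$-cells. Note that $\min I^\alpha_m\ge m$.

\begin{lemma}\label{colors}
There are functions $c_\beta\colon\w\to k+1$, $\beta<\w_1$, such that:
\begin{itemize}
\item[(a)] the set $\partial_\beta=\{n\colon c_\beta(n)\ne c_\beta(n+1)\}$ is infinite and $f_\beta\le\partial_\beta$;
\item[(b)] for all $\alpha<\w_1$, finite $A\subset\w_1\setminus\alpha$, and $r\ge1$, there are infinitely many $m$ with the following property: for every $e\colon A\to k+1$ there are at least $r$ many $\alpha$-cells in $I^\alpha_m$ on which each $c_\beta$, $\beta\in A$, has the constant value $e(\beta)$.
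\end{itemize}
\end{lemma}

\begin{proof}
Clause (b) is trivial for $A=\emptyset$. Suppose that $c_\xi$ is defined for $\xi<\beta$ and that (b) holds for all $A\subset\beta$. List the triples $\la\alpha,A,r\ra$ with $\alpha\le\beta$, $A\in[\beta\setminus\alpha]^{<\w}$, and $r\ge1$ so that each of them occurs infinitely often.

At step $j$ consider the $j$th triple and put $N_j=r(k+1)^{|A|+1}$. Pick $m$ as in (b) for $\alpha$, $A$, and $r(k+1)$, such that $I^\alpha_m$ lies above the intervals picked earlier and
\[ \min I^\alpha_m>f_\beta(2N_0+\dots+2N_j). \]
For each $e\colon A\to k+1$ take $r(k+1)$ of the corresponding cells, and let $c_\beta$ assume each of the $k+1$ constant values on $r$ of them. Let $c_\beta$ vanish outside the cells used in these $\w$ steps.

Then (b) holds for all $A\subset\beta+1$, and $\partial_\beta$ is infinite. Step $j$ uses $N_j$ cells, so it contributes at most $2N_j$ points to $\partial_\beta$, each of them at least $f_\beta(2N_0+\dots+2N_j)$. This gives (a).
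\end{proof}

For $\beta<\w_1$ and $v\le k$ let $x_{\beta,v}=\{n\colon c_\beta(n)\ne v\}$. Let $X_\alpha$ consist of the cofinite sets and all $x_{\beta,v}$ with $\beta<\alpha$, and put $X=X_{\w_1}\subset[\w]^\w$. Theorem~\ref{sharp} is the conjunction of the next two claims.

\begin{claim}
Every poset which bounds $X$ adds a dominating real.
\end{claim}

\begin{proof}
In the extension, take $b$ such that every element of $X$ meets $[n,b(n)]$ for almost all $n$. If an interval meets $x_{\beta,v}$ for all $v\le k$, then $c_\beta$ is not constant on it, so it meets $\partial_\beta$. Hence $\{\partial_\beta\colon\beta<\w_1\}$ is bounded. By (a), any bound is a dominating real.
\end{proof}

\begin{claim}
$X^k$ is Scheepers.
\end{claim}

\begin{proof}
Let $\OO_m$, $m\in\w$, be open covers of $X^k$. For $y\in X^k$ and $a\in\w$ choose $n(y,a)$ so large that, for every $m\le a$, the set
\[ N(y,a)=\{z\in X^k\colon z_i\cap n(y,a)=y_i\cap n(y,a)\text{ for all }i<k\} \]
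is included in a member of $\OO_m$. Let $Y(y,a)$ be the finite set of all $y'\in X^k$ such that each $y'_i$ either equals $y_i$ or includes $\w\setminus a$. Put $g_y(a)=\max\{n(y',a)\colon y'\in Y(y,a)\}$.

By closing off we find $\alpha<\w_1$ such that $g_y\le^*f_\alpha$ for all $y\in X_\alpha^k$. Write $X_\alpha^k=\{y^l\colon l\in\w\}$. Choose a finite $\V_m\subset\OO_m$ covering $N(y',a)$ for all $l\le m$, $a\in I^\alpha_m$, and $y'\in Y(y^l,a)$.

Let $K\subset X^k$ be finite. For $z\in K$ let $d(z)=\{i<k\colon z_i\notin X_\alpha\}$, and for $i\in d(z)$ write $z_i=x_{\beta(z,i),v(z,i)}$. Let $A\subset\w_1\setminus\alpha$ be the set of all $\beta(z,i)$. Let $y(z)\in X_\alpha^k$ be obtained from $z$ by replacing the coordinates in $d(z)$ with $\w$. Take $m$ as in (b) for $\alpha$, $A$, and $r=1$, so large that for every $z\in K$ we have $y(z)\in\{y^l\colon l\le m\}$ and $g_{y(z)}(a)\le f_\alpha(a)$ for all $a\ge m$.

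Fix $z\in K$. As $|d(z)|\le k$, there is $e\colon A\to k+1$ with $e(\beta(z,i))\ne v(z,i)$ for all $i\in d(z)$. Thus some cell $[a,f_\alpha(a))\subset I^\alpha_m$ is included in $z_i$ for all $i\in d(z)$. Put $y'_i=z_i\cup(\w\setminus a)$ for $i\in d(z)$, and $y'_i=z_i$ otherwise. Then $y'\in Y(y(z),a)$, and $z$ agrees with $y'$ below $f_\alpha(a)\ge n(y',a)$. Therefore $z\in N(y',a)$. We conclude that $K\subset\bigcup\V_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{indep}]
Hurewicz subspaces of $\w^\w$ are bounded, so under $\mathfrak d=\w_1$ Theorem~\ref{sharp} gives a counterexample for all posets. On the other hand, Zdomskyy \cite{Zdo} proved that in the Miller model the product of two Menger metrizable spaces is Menger. By Theorem~\ref{main}, in that model every Menger subspace of $\w^\w$, and hence every Scheepers one, is made a $\gamma$-space by a $\sigma$-centered poset adding no dominating reals.
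\end{proof}

\section{Mathias forcing with hereditary side conditions}\label{hered}

A condition in $\IM_\F$ restricts the points which may enter the generic set. We shall need conditions which restrict its finite subsets.

Let $\Fin(A)$ be the set of nonempty finite subsets of $A$, and let $\Fin=\Fin(\w)$. A set $T\subset\Fin$ is \emph{hereditary} if it is closed under taking nonempty subsets. For $R\subset\Fin$ and $t\in[\w]^{<\w}$ put
\[ R/t=\{u\in\Fin\colon t\cup u\in R\}. \]
Filters on $\Fin$ are assumed to be proper and to contain all the sets $\Fin(\w\setminus n)$. Given such a filter $\HH$, we call $R$ \emph{$\HH$-open} if $R\in\HH$ and $R/t\in\HH$ for all $t\in R$. In this case the sets $R/t$, $t\in R$, are $\HH$-open too. Finite intersections of $\HH$-open sets are $\HH$-open. The filter $\HH$ is \emph{idempotent} if it has a base of $\HH$-open sets.

The hereditary closure of an $\HH$-open set is $\HH$-open. Hence every hereditary member of an idempotent filter $\HH$ includes a hereditary $\HH$-open set.

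For idempotent $\HH$, let $\IM[\HH]$ consist of the pairs $\la s,T\ra$ such that $s\in[\w]^{<\w}$, $T$ is hereditary and $\HH$-open, and $\max s<\min t$ for all $t\in T$. We put $\la s',T'\ra\le\la s,T\ra$ if $s'=s\cup t$ for some $t\in T\cup\{\emptyset\}$ with $T'\subset T/t$. This poset is $\sigma$-centered, and $\la s,T\ra$ has an extension with stem $s\cup t$ for every $t\in T$.

A \emph{cover} of $\HH$ is a set $S\subset\Fin$ meeting every hereditary member of $\HH$. We call $\HH$ \emph{$h$-Menger} if for any covers $S_m$ of $\HH$, $m\in\w$, there are finite $S'_m\subset S_m$ such that every hereditary member of $\HH$ meets $S'_m$ for infinitely many $m$. Finally, a set $x\in[\w]^\w$ in an extension of $V$ has \emph{type $\HH$} if for every hereditary $T\in V$,
\[ T\in\HH\iff\Fin(x\setminus n)\subset T\text{ for some }n. \]

\begin{theorem}\label{hmenger}
For an idempotent filter $\HH$ the following are equivalent:
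\begin{enumerate}
\item $\HH$ is $h$-Menger;
\item $\IM[\HH]$ adds no dominating reals;
\item some poset adds a set of type $\HH$ and no dominating reals.
\end{enumerate}
Moreover, the union of the stems in an $\IM[\HH]$-generic filter always has type $\HH$.
\end{theorem}

Suppose that $\HH$ is generated by $\{\Fin(F)\colon F\in\F\}$ for a filter $\F$ on $\w$. Then $\IM_\F$ embeds densely into $\IM[\HH]$, and $\HH$ is $h$-Menger if and only if $\F$ is Menger, by \cite[Corollary 2.2]{CRZ}. The sets of type $\HH$ are the Mathias like reals of \cite{CGH}. Thus Theorem~\ref{hmenger} contains Theorem~\ref{crz}. Its proof adapts that of \cite[Theorem 3.8]{HM}.

\begin{proof}
Let $x$ be the union of the generic stems. A condition $\la s,T\ra$ forces $\Fin(\dot x\setminus s)\subset T$. If $T'\notin\HH$, then for every condition $\la s,T\ra$ and every $n$ there is $t\in T\setminus T'$ with $\min t\ge n$. By density, $x$ has type $\HH$. This also proves $(2)\Rightarrow(3)$.

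$(1)\Rightarrow(2)$. Let $\dot g$ be a name for an element of $\w^\w$. For $s\in[\w]^{<\w}$ and $m\in\w$, let $S_{s,m}$ be the set of all $t\in\Fin$ lying above $s$ such that some condition $\la s\cup t,T'\ra$ decides $\dot g(m)$. The value decided depends only on $s\cup t$ and $m$. Each $S_{s,m}$ is a cover of $\HH$. For every $s$ choose finite sets $S'_{s,m}\subset S_{s,m}$ by (1), and let $h_s(m)$ bound the corresponding values. Take $h$ such that $h_s\le^*h$ for all $s$.

Given $\la s,T\ra$, for infinitely many $m$ there is $t\in T\cap S'_{s,m}$. Any condition with stem $s\cup t$ is compatible with $\la s,T\ra$. Hence it is forced that $\dot g(m)\le h(m)$ for infinitely many $m$.

$(3)\Rightarrow(1)$. Let $x$ have type $\HH$ in an extension without dominating reals, and let $\la S_m\colon m\in\w\ra\in V$ be a sequence of covers. The family of all $t\in\Fin$ with no subset in $S_m$ is hereditary and misses $S_m$, so it is not in $\HH$. Therefore $x\setminus m$ includes some $t_m\in S_m$. Choose $h\in V$ such that $\max t_m\le h(m)$ for infinitely many $m$. Every hereditary member of $\HH$ contains almost all $t_m$. Thus the sets $S'_m=\{t\in S_m\colon\max t\le h(m)\}$ are as required.
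\end{proof}

\section{Diagonalizing ultrafilters without adding dominating reals}

This section contains the proofs of Theorems~\ref{notuniv} and~\ref{notabs}. We use one set of conditions with two orders. The coarser order adds an ultrafilter $\U$, together with a stationary set which obstructs bounding it. The finer order adds, in addition, an $h$-Menger filter whose poset diagonalizes $\U$. This scheme is modelled on adding an indexed square sequence and then threading it \cite{CFM}. The conditions are related to Laflamme's forcing with $F_\sigma$ filters \cite{Laf}.

For $R\subset\Fin$ and $m\ge1$, let $R^{(m)}$ be the set of all $w\in\Fin$ such that, however $w$ is partitioned into at most $m$ pieces, some piece includes a member of $R$. This set is closed upwards in $\Fin$ and is monotone in $R$. Taking common refinements of partitions shows that
\begin{equation}\label{union}
(R\cup S)^{(mn)}\subset R^{(m)}\cup S^{(n)}.
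\end{equation}
For filters on $\Fin$ we write $\HH'\succ\HH$ if $R^{(m)}\in\HH'$ for all $R\in\HH$ and $m\ge1$. This relation persists if $\HH'$ is enlarged or $\HH$ is shrunk.

A \emph{flag} is a sequence $p=\la p_i\colon i\in\w\ra$ of countably generated idempotent filters such that $p_{i+1}\succ p_i$ for all $i$. For example, each $p_i$ may be generated by the sets $\{w\in\Fin(\w\setminus n)\colon|w|\ge n\}$, $n\in\w$. We write $q\le p$ if $q_i\supset p_i$ for all $i$, and $q\le^*p$ if this holds for almost all $i$. Let $\IF$ and $\IF^*$ be the set of flags ordered by $\le$ and $\le^*$, respectively. Coordinatewise unions show that $\IF$ is $\sigma$-closed.

If $q_i\supset p_i$ for all $i\ge n$, then $\la p_0,\dots,p_{n-1},q_n,q_{n+1},\dots\ra$ is a flag. Consequently,
\begin{equation}\label{splice}
\text{if $q\le^*p$, then some flag $q'\le p$ agrees with $q$ at almost all coordinates.}
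\end{equation}
It follows that $\IF^*$ is $\sigma$-closed as well, and that the $\le^*$-upward closure of an $\IF$-generic filter is $\IF^*$-generic.

A flag $p$ \emph{decides} $T\subset\Fin$ if every $p_i$ contains $T$ or $\Fin\setminus T$.

\begin{lemma}\label{decide}
For every flag $p$ and every hereditary $T$ there is a flag $q\le p$ deciding $T$.
\end{lemma}

\begin{proof}
We first find ultrafilters $\W_i\supset p_i$ with $\W_{i+1}\succ\W_i$. Given an ultrafilter $\W'\supset p_{i+1}$, the family $\{R\colon R^{(m)}\notin\W'\text{ for some }m\}$ is an ideal by \eqref{union}, and it is disjoint from $p_i$. Any ultrafilter $\W\supset p_i$ disjoint from this ideal satisfies $\W'\succ\W$. Going downwards, we obtain finite sequences of the required kind of every length. The relation $\succ$ is closed in the square of the Stone space of ultrafilters on $\Fin$, so compactness gives an infinite sequence.

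Call an upward closed set $S\subset\Fin$ \emph{$i$-large} if it meets every $\W_i$-open set. If $S,S'$ are $i$-large, then so is $S\cap S'$: given a $\W_i$-open $R$, take $t\in R\cap S$ and $u\in(R/t)\cap S'$, and consider $t\cup u$. Thus the sets $R\cap S$, with $R$ being $\W_i$-open and $S$ being $i$-large, form a base of a filter $\HH_i$. It is idempotent, since $(R\cap S)/t=R/t$ for $t\in R\cap S$. It includes $p_i$, since $p_i$-open sets are $\W_i$-open. Also, either $\Fin\setminus T$ is $i$-large or $T$ includes a $\W_i$-open set. Hence $\HH_i$ contains $T$ or its complement.

We show that $\HH_{i+1}\succ\HH_i$ by a rank argument in the style of \cite{BD}. Fix $R$ and $S$ as above and $m\ge1$. Give rank $0$ to the members of $S$. Recursively, give rank $\xi>0$ to each $t\in[\w]^{<\w}$ which has no smaller rank and for which $t\cup u$ has rank less than $\xi$ for $\W_i$-almost all $u$. If $t$ gets no rank, then neither does $t\cup u$ for $\W_i$-almost all $u$. So if $\emptyset$ had no rank, the nonempty sets without rank would form a $\W_i$-open set disjoint from $S$. Therefore $\emptyset$ has a rank.

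Call $t$ \emph{active} if it has a positive rank and belongs to $R\cup\{\emptyset\}$. For active $t$ we have
\[ N(t)=\{u\in R/t\colon t\cup u\text{ has smaller rank than }t\}\in\W_i. \]
Let $R'$ be any $\W_{i+1}$-open set. We choose $w_0,w_1,\ldots\in\Fin$ recursively, writing $v_k=\bigcup_{j<k}w_j$. Let $N_k\in\W_i$ be the intersection of the sets $N(t)$ over all active $t\subset v_k$, and pick $w_k\in(R'/v_k)\cap N_k^{(m)}$ lying above $v_k$. Then $v_k\in R'$ for all $k\ge1$.

Suppose that $\bigcup_kw_k$ is partitioned into at most $m$ pieces. One of the pieces includes, for infinitely many $k$, a set $u_k\in N_k$ with $u_k\subset w_k$. Start from $\emptyset$ and adjoin these sets $u_k$ in order. Until rank $0$ is reached, the unions stay in $R$ and their ranks decrease. Hence this piece includes a member of $R\cap S$. By K\"onig's lemma, $v_k\in(R\cap S)^{(m)}$ for some $k\geq 1$. Thus $(R\cap S)^{(m)}$ is $(i+1)$-large, and so it belongs to $\HH_{i+1}$.

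Finally, by closing off in $\w$ steps, choose countable families $\B_i\subset\HH_i$ closed under finite intersections such that:
\begin{itemize}
\item $\B_i$ includes a base of $p_i$ and contains $T$ or $\Fin\setminus T$;
\item every member of $\B_i$ includes some $R\in\B_i$ with $R/t\in\B_i$ for all $t\in R$;
\item $R^{(m)}\in\B_{i+1}$ for all $R\in\B_i$ and $m\ge1$.
\end{itemize}
The filters $q_i$ generated by $\B_i$ form the required flag.
\end{proof}

Our second way of extending a flag $p$ concentrates it on a sequence of finite blocks. By recursion on $i$, fix decreasing bases $\la R_{i,l}\colon l\ge1\ra$ of $p_i$ consisting of $p_i$-open sets such that
\[ R_{i,l}\subset\Fin(\w\setminus l)\qquad\text{and}\qquad R_{i+1,l}\subset R_{i,l}^{(l)}. \]
Choose recursively integers $l_k>k$ and \emph{blocks} $w_k\in R_{k,l_k}$ such that $l_k>\max w_{k-1}$ for $k>0$, and
\begin{equation}\label{far}
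R_{i,l_k}\subset R_{i,l}/t\quad\text{whenever } i,l\le k,\ t\in R_{i,l},\text{ and } t\subset\textstyle\bigcup_{j<k}w_j.
\end{equation}
At each step any sufficiently large $l_k$ will do. Note that $w_k$ includes a member of $R_{i,l_k}$ for every $i\le k$.

For an increasing $g\in\w^\w$ and $n>i$, let $Q^g_{i,n}$ be the set of all unions $\bigcup_{k\in a}u_k$ such that
\begin{itemize}
\item $a\in\Fin(\w\setminus n)$, and $\min w_{k'}>g(\max w_k)$ for all $k<k'$ in $a$;
\item $u_k\subset w_k$ and $u_k\in R_{i,l_k}$ for all $k\in a$.
\end{itemize}
These sets are nonempty and decrease with $n$. Let $q^g_i$ be the filter they generate. When $g$ is the identity we omit it from the notation, and we call $q=\la q_i\colon i\in\w\ra$ a \emph{localization} of $p$.

\begin{lemma}\label{local}
Each $q^g_i$ is idempotent, $p_i\subset q_i\subset q^g_i$, and $q_{i+1}\succ q^g_i$. In particular, $q$ is a flag and $q\le p$. Moreover, $\Fin(\bigcup_kw_k)\in q_i$ for all $i$.
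\end{lemma}

\begin{proof}
We have $Q^g_{i,n}\subset Q_{i,n}\subset R_{i,n}$. For the second inclusion, the first set $u_k$ of a union belongs to $R_{i,l_k}\subset R_{i,n}$, and by \eqref{far} adjoining the following ones keeps us in $R_{i,n}$. If $t\in Q^g_{i,n}$, then $Q^g_{i,n}/t\supset Q^g_{i,n'}$ for large $n'$, which gives idempotency.

Let $n'>\max\{n,m,i+1\}$. Every member of $Q_{i+1,n'}$ includes, for some $k\ge n'$, a subset of $w_k$ belonging to $R_{i+1,l_k}\subset R_{i,l_k}^{(m)}$. All subsets of $w_k$ belonging to $R_{i,l_k}$ are in $Q^g_{i,n}$. Hence $Q_{i+1,n'}\subset(Q^g_{i,n})^{(m)}$. The last assertion is clear.
\end{proof}

Assume CH in $V$ and fix a scale $\la f_\alpha\colon\alpha<\w_1\ra$. Let $G$ be $\IF$-generic and let $G^*$ be the induced $\IF^*$-generic filter. The models $V\subset V[G^*]\subset V[G]$ have the same reals. Define
\begin{align*}
\U&=\{A\subset\w\colon\text{for some }p\in G^*,\ \Fin(A)\in p_i\text{ for almost all }i\}\in V[G^*],\\
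\HH&=\textstyle\bigcup\{p_0\colon p\in G\}\in V[G].
\end{align*}
Clearly $\U$ is a filter on $\w$ and $\HH$ is an idempotent filter on $\Fin$.

\begin{claim}\label{diag}
$\U$ is an ultrafilter, $\Fin(U)\in\HH$ for all $U\in\U$, and $\HH$ is $h$-Menger in $V[G]$.
\end{claim}

\begin{proof}
Let $A\subset\w$. By Lemma~\ref{decide}, some $p\in G$ decides both $\Fin(A)$ and $\Fin(\w\setminus A)$. If $p_i$ contained neither of them, it would contain the family $R$ of finite sets meeting both $A$ and $\w\setminus A$. This is impossible because $R^{(2)}=\emptyset$. Moreover, $p_i$ and $p_{i+1}$ contain the same one of the two sets, since $\Fin(A)^{(1)}$ is disjoint from $\Fin(\w\setminus A)$, and symmetrically. So one of the two sets lies in all $p_i$. This proves the first two assertions.

Let $\la S_m\colon m\in\w\ra$ be a sequence of covers of $\HH$; it belongs to $V$. The hereditary family $T_m$ of all $t\in\Fin$ with no subset in $S_m$ is not in $\HH$. By Lemma~\ref{decide} and $\sigma$-closure, some $p\in G$ satisfies $\Fin\setminus T_m\in p_0$ for all $m$. Every flag below $p$ has a localization in which $R_{0,l_k}\cap T_k=\emptyset$ for all $k$. By genericity, one such localization belongs to $G$. Put $S'_k=S_k\cap\Fin(w_k)$, where the $w_k$ are its blocks.

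If $T\in\HH$ is hereditary and $n\ge1$, then $T$ meets $Q_{0,n}$. Hence for some $k\ge n$ it contains a subset of $w_k$ which is not in $T_k$. Thus $T$ meets $S'_k$.
\end{proof}

For increasing $e,g\in\w^\w$, an \emph{$(e,g)$-pair} is a pair of integers $a,a'$ such that $e(a)<a'\le g(a)$. In $V[G^*]$, let $E$ be the set of all $\delta<\w_1$ for which there are increasing functions $e_0\le e_1\le\cdots$ such that:
\begin{itemize}
\item[(E1)] for every $n$ there is $\alpha<\delta$ with $e_n\le^*f_\alpha$;
\item[(E2)] for every increasing $h\in\w^\w$ there is $U\in\U$ such that, for all $n$, the set $U\cap h(n)$ contains no $(e_n,f_\delta)$-pair.
\end{itemize}

\begin{claim}\label{stat}
$E$ is stationary in $V[G^*]$.
\end{claim}

\begin{proof}
In this proof the forcing relation is that of $\IF^*$. Suppose that $p$ forces $\dot C$ to be a club in $\w_1$. We construct flags $p\ge p^0\ge p^1\ge\cdots$, each of which is a localization of some flag. Let $p^0$ be any localization of $p$. Given $p^n$, with blocks $w^n_k$, choose an increasing function $e_n$ such that $e_n\geq e_j$ for $j<n$ and
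\[ e_n(\min w^n_k)\ge\max w^n_k\quad\text{for all }k. \]
Using \eqref{splice}, find a flag $\le p^n$ forcing $\delta_n\in\dot C$ for some ordinal $\delta_n$ which exceeds all $\delta_j$, $j<n$, and satisfies $e_n\le^*f_{\delta_n}$. Let $p^{n+1}$ be a localization of this flag.

Put $\delta=\sup_n\delta_n$ and $g=f_\delta$. Then (E1) holds. Define $r_i=(p^i)^g_i$. By Lemma~\ref{local},
\[ r_{i+1}\supset p^{i+1}_{i+1}\supset p^i_{i+1}\succ r_i, \]
so $r=\la r_i\colon i\in\w\ra$ is a flag. For $i\ge n$ we have $r_i\supset p^i_i\supset p^n_i$. Thus $r\le^*p^n$ for all $n$, and $r$ forces $\delta\in\dot C$.

Let $T_i$ be the family of all $w\in\Fin$ containing no $(e_i,g)$-pair. Then $T_i\in r_i$. Indeed, let $a<a'$ lie in a member of one of the sets $Q^g_{i,n}$ generating $r_i$. If they are in the same block of $p^i$, then $a'\le e_i(a)$. Otherwise $a'>g(a)$.

It remains to show that $r$ forces (E2). As no reals are added, by \eqref{splice} it suffices to consider an increasing $h\in V$ and a flag $r'\le r$. Take a localization $q$ of $r'$ in which each $l_k$ is so large that
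\[ R_{k,l_k}\subset T_k,\qquad l_k>h(k),\qquad l_k>g(\max w_{k-1})\ \text{ if }k>0. \]
Then $q$ forces that $U=\bigcup_kw_k$ belongs to $\U$. Suppose that $U\cap h(n)$ contains an $(e_n,g)$-pair. By the third requirement the pair lies in a single block $w_k$, and by the second one $k<n$. Since $e_k\le e_n$, it is an $(e_k,g)$-pair. This contradicts $w_k\in T_k$.
\end{proof}

\begin{claim}\label{obstr}
Let $W$ be a forcing extension of $V[G^*]$ in which $\U$ is bounded and there is no dominating real over $V$. Then $\w_1^W=\w_1^V$ and $E$ is nonstationary in $W$.
\end{claim}

\begin{proof}
The scale is unbounded in $W$, so $\w_1$ is preserved. Work in $W$. Fix an increasing $b$ such that each $U\in\U$ meets $[n,b(n)]$ for all $n$ from some $n_U$ on. For increasing $e$ put $e^\dagger(n)=b(e(b(n))+1)$. If $n\ge n_U$, then $U$ has a point $a\in[n,b(n)]$ and a point $a'\in(e(b(n)),e^\dagger(n)]$. Hence, for every increasing $g$,
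\begin{equation}\label{pair}
\text{if $n\ge n_U$ and $e^\dagger(n)\le g(n)$, then $U\cap[0,e^\dagger(n)]$ contains an $(e,g)$-pair.}
\end{equation}

No $f_\alpha^\dagger$ dominates the scale. So for each $\alpha$ there is $\beta(\alpha)<\w_1$ such that $f_\alpha^\dagger(n)\le f_{\beta(\alpha)}(n)$ for infinitely many $n$. The ordinals closed under $\alpha\mapsto\beta(\alpha)$ form a club. Suppose that this club contains some $\delta\in E$, and let $\la e_j\colon j\in\w\ra$ witness (E1) and (E2).

For every $j$ there is $\alpha<\delta$ with $e_j^\dagger\le^*f_\alpha^\dagger$, and $f_{\beta(\alpha)}\le^*f_\delta$. Thus we can choose $n_j\ge j$ such that $d(j):=e_j^\dagger(n_j)\le f_\delta(n_j)$. Let $h\in V$ be increasing and take $U$ as in (E2). By \eqref{pair}, for every $j\ge n_U$ the set $U\cap[0,d(j)]$ contains an $(e_j,f_\delta)$-pair, and therefore $h(j)\le d(j)$. So $d$ is a dominating real, a contradiction.
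\end{proof}

\begin{proof}[Proof of Theorem~\ref{notabs}]
The model is $V[G^*]$, which satisfies CH. Proper posets preserve stationary subsets of $\w_1$, so (1) follows from Claims~\ref{stat} and~\ref{obstr}.

For (2) take the extension $V[G]$. By Claim~\ref{diag} and Theorem~\ref{hmenger}, there $\IM[\HH]$ diagonalizes $\U$ and adds no dominating reals.

For (3) we use the theorem of Baumgartner, Harrington, and Kleinberg \cite{BHK} that a club can be added inside any stationary subset of $\w_1$ without adding reals. Once $E$ includes a club, it is stationary in every further extension preserving $\w_1$. Now apply Claim~\ref{obstr}.
\end{proof}

For Theorem~\ref{notuniv} we need to know which ultrafilters can be bounded by Mathias forcing.

\begin{lemma}\label{image}
An ultrafilter $\U$ is bounded by some $\IM_\F$ adding no dominating reals if and only if some finite-to-one image of $\U$ is Menger.
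\end{lemma}

\begin{proof}
Let $\phi\colon\w\to\w$ be finite-to-one. If $x$ is a pseudointersection of $\phi(\U)$, then each $U\in\U$ meets $\phi^{-1}(k)$ for almost all $k\in x$. Thus $\IM_{\phi(\U)}$ bounds $\U$, and the ``if'' part follows from Theorem~\ref{crz}.

Conversely, suppose that $\IM_\F$ bounds $\U$ and adds no dominating reals, so that $\F$ is Menger. In the extension, take an increasing $b$ such that every $U\in\U$ meets almost all intervals $[n,b(n)]$. Take an increasing ground model $h$, with $h(0)>0$, such that $b(b(n))<h(n)$ for infinitely many $n$. Let $i_0=0$, $i_{k+1}=h(i_k)$, and $I_k=[i_k,i_{k+1})$. If $n\in I_k$ and $b(b(n))<h(n)$, then either $[n,b(n)]\subset I_k$ or $[i_{k+1},b(i_{k+1})]\subset I_{k+1}$. So the set $x$ of all $k$ such that $I_k$ includes an interval $[n,b(n)]$ is infinite. It is a pseudointersection of $\V=\phi(\U)$, where $\phi$ maps $I_k$ to $k$. Fix a condition $p$ forcing that $\dot x$ is a pseudointersection of $\V$.

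For $s\in[\w]^{<\w}$ and $n\in\w$, let $Z_{s,n}$ be the set of all $\la F,A\ra\in\F\times\mathcal P(\w)$ such that $\la s,F\ra$ is a condition below $p$ forcing $\dot x\setminus n\subset A$. This set is closed. Indeed, being a condition below $p$ is a closed requirement on $F$. If $\la s,F\ra$ does not force $\dot x\setminus n\subset A$, then some extension $\la s\cup t,F'\ra$ forces $k\in\dot x$ for some $k\ge n$ outside $A$, and no pair $\la F'',A''\ra$ with $t\subset F''$ and $k\notin A''$ lies in $Z_{s,n}$.

Since $\V$ is an ultrafilter, it is the union of the projections of the sets $Z_{s,n}$ to the second coordinate. Hence $\V$ is Menger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notuniv}]
By Theorem~\ref{notabs}(1) and Lemma~\ref{image}, in $V[G^*]$ no finite-to-one image of $\U$ is Menger. The same is true in $V[G]$, which has the same reals. So $\IF$ forces the following statement:
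\begin{itemize}
\item[$(*)$] $\U$ is an ultrafilter with no Menger finite-to-one image, and $\HH$ is an idempotent $h$-Menger filter containing $\Fin(U)$ for all $U\in\U$.
\end{itemize}
All quantifiers in $(*)$ range over objects coded by reals.

Using CH, take an elementary submodel of a sufficiently large $H(\theta)$ which has size $\w_1$ and is closed under countable sequences. Its transitive collapse $M$ contains all reals. The poset $\IF^M$ is $\sigma$-closed and has only $\w_1$ dense subsets in $M$, so there is an $M$-generic filter for it in $V$. The resulting $\U$ and $\HH$ satisfy $(*)$ in the generic extension of $M$, and hence in $V$. It remains to apply Theorem~\ref{hmenger} and Lemma~\ref{image} in $V$.
\end{proof}

\begin{remark}\label{miller}
Canjar's necessary conditions \cite{Can} hold for any ultrafilter $\U$ which gets a pseudointersection $x$ in an extension without dominating reals. If $\phi(\U)$ were rapid, then $n\mapsto\phi[x](2n)$ would be dominating. If a partition $\la C_n\colon n\in\w\ra$ witnessed that $\U$ is not a $P$-point, then $n\mapsto\min(x\cap\bigcup_{m\ge n}C_m)$ would be dominating.

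In the Miller model every $P$-point is generated by $\w_1<\mathfrak d$ sets, since it reflects to a $P$-point of an intermediate model and the rest of the iteration preserves $P$-points \cite{BS}. A filter generated by fewer than $\mathfrak d$ sets is Menger. Thus in that model an ultrafilter can be diagonalized by some poset adding no dominating reals if and only if it is Menger. By Theorem~\ref{notuniv}, this equivalence is independent of ZFC.
\end{remark}

Theorem~\ref{main} describes the spaces which can be made Hurewicz in all finite powers without adding dominating reals. We have no such description for the first power alone, and we do not know whether it behaves like the properties in Theorem~\ref{notabs}.

\begin{question}
Let $X\subset\w^\w$. Is the existence of a poset which makes $X$ Hurewicz and adds no dominating reals absolute between models with the same reals?
\end{question}

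\end{document}
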